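\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\F{\mathbb{F}}
\def\id{\mathrm{id}}
\def\per{\operatorname{per}}
\def\Inv{\operatorname{Inv}}
\def\GL{\mathrm{GL}}
\def\t{\mathsf{t}}

\begin{document}

\title{Extremal and typical periods of Yang--Baxter\\ cellular automata on finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Araoka and Tokihiro attached a cellular automaton with $N$ cells to each
bijective solution $f$ of a Yang--Baxter functional equation on $\F_q$,
$q=2^n$. They counted the solutions for $q\le16$, conjectured that the period
divides $q$, and proved this for $q\le8$. We determine the extremal and the
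typical behaviour. For every $n$ and every even $N$, the period divides $q$ and
equals $q$ for exactly $|\GL_n(\F_2)|$ rules. These rules are all linearly
conjugate, and each of their orbits has length $q$. For odd $N\ge3$ and
$n\ge3$, the largest period is $q/2$, and exactly $2|\GL_n(\F_2)|$ rules
attain it.

The total number of rules is $\binom{q+1}{3}2^{q/2}+2^{(3/8+o(1))q}$. Almost
all of them have period $4$ or $8$ for even $N$, and $2$ or $4$ for odd
$N\ge3$, in the limiting ratio $1:3$. We also find all bijective rules, and
their periods, in odd characteristic.
\end{abstract}

\noindent\textbf{Keywords:} cellular automaton, Yang--Baxter map, finite field,
period, asymptotic enumeration

\section{Introduction}

A set-theoretical solution of the Yang--Baxter equation (YBE) \cite{Dr} on a
finite set can serve as the local rule of a cellular automaton (CA). Araoka and
Tokihiro \cite{AT} studied the rules
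\begin{equation}\label{eq:R}
R:\ (x,y)\mapsto\bigl(y+f(x+y),\ x-f(x+y)\bigr),\qquad f:\F_q\to\F_q ,
\end{equation}
under a helical boundary condition. For $q=2^n$ they reduced the YBE to
\begin{equation}\label{eq:FYB}
f(x)+f(x+f(y))=f\bigl(x+f(y+f(x))\bigr).
\end{equation}
By computer they found $16$, $736$ and $269056$ bijective solutions for
$q=4,8,16$, and tabulated the periods. They conjectured that the period always
divides $q$ and proved it for $q=4$ and $8$.

The divisibility is a short consequence of the structure of the solutions
(Proposition~\ref{prop:centre} and Lemma~\ref{lem:double}). It does not tell us
whether the period $q$ occurs for large $q$, which rules produce it, how many
rules there are, or how most of them behave. This paper answers these questions.
\begin{itemize}
\item \textbf{Number of rules.} Equation \eqref{eq:FYB} has
$\binom{q+1}{3}2^{q/2}+2^{(3/8+o(1))q}$ bijective solutions, and the main term
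comes from an explicit family (Theorem~\ref{thm:count}).
\item \textbf{Extremal rules.} For every $n$ we find the largest period for
each parity of the system size, and all the rules that attain it
(Theorem~\ref{thm:max}). This explains the entries $168$, $336$, $20160$ and
$40320$ in \cite[Table~1]{AT}.
\item \textbf{Typical rules.} We obtain the limiting distribution of the period
(Theorem~\ref{thm:typical}). A proportion $1-O(1/q)$ of the rules have period
at most $8$, so agreement between the period and the order of the field is very
rare in large fields.
\item \textbf{Odd characteristic.} We classify the bijective rules and compute
their periods (Theorem~\ref{thm:odd}). The extension to general finite fields
was left open in \cite{AT}.
\end{itemize}
The main step in the count is Proposition~\ref{prop:key}. Every solution is
built up one coordinate at a time. The proposition shows that very few choices
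of a coordinate significantly enlarge the space of choices for the next one.

\subsection{Related Works}

The following work supplies ideas used below. Apart from the functional
equations of \cite[Proposition~1]{AT} and textbook facts, everything we need is
proved in the text.
\begin{enumerate}
\item \textbf{Etingof, Schedler and Soloviev (1999) \cite{ESS}; Dehornoy (2015)
\cite{De}.} The first paper relabels words so that an involutive non-degenerate
solution acts by transpositions. The second constructs finite Coxeter-like
quotients of the structure group. The $2$-group in
Proposition~\ref{prop:centre} is a special case of that construction.
\item \textbf{Rump (2016) \cite{Ru}; Dietzel (2026) \cite{Di}.} The bijective
solutions of \eqref{eq:FYB} with $f(0)=0$ are examples of Rump's
translation-invariant cycle sets, and our $C(f)$ is his fixator. Dietzel proves
Rump's retraction conjecture for quasilinear cycle sets. He enlarges the
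permutation group by the translations, as we do in defining $P(f)$.
\item \textbf{Lebed and Vendramin (2017) \cite{LV}; Kanrar and Panja (2023)
\cite{KP}.} Extensions of cycle sets by cocycles are developed in \cite{LV},
and our extensions are a translation-invariant case. Both papers use repeated
doubling to obtain solutions of high multipermutation level. The recursion
defining our $F_n$ appears in \cite[Proposition~5.1]{KP}. What is new here is
its dynamical extremality and uniqueness.
\item \textbf{Veselov (2003) \cite{Ve}; Gombor and Pozsgay (2022) \cite{GP}.}
Veselov studies transfer maps of Yang--Baxter maps through the conjugacy class
of a monodromy, which is the idea behind Lemma~\ref{lem:lax}. Gombor and
Pozsgay study orbit lengths of Yang--Baxter automata in the different geometry
of brickwork circuits.
\end{enumerate}

\section{Bijective solutions in characteristic two}\label{sec:sol}

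Only addition occurs in \eqref{eq:FYB}. We therefore work on a vector space $A$
over $\F_2$ with $q=2^n$ elements. Auxiliary spaces are denoted by $B$, and
$M=|B|$.

\subsection{The functional equation}

\begin{definition}
$\Omega(A)$ is the set of bijections of $A$ satisfying \eqref{eq:FYB}, and
$\Omega_0(A)$ is the subset with $f(0)=0$.
\end{definition}

We recall two observations from \cite[Propositions 2 and 3]{AT}. Equation
\eqref{eq:FYB} is preserved by shifting the argument of $f$. Hence every member
of $\Omega(A)$ is uniquely of the form $x\mapsto f(x+c)$ with
$f\in\Omega_0(A)$ and $c\in A$. We call it the \emph{rule} $(f,c)$. Putting
$y=0$ in \eqref{eq:FYB} shows that every $f\in\Omega_0(A)$ satisfies
$f^2=\id$.

For any $f$ with $f^2=\id$ and $f(0)=0$, set
\[
x\oplus y=f\bigl(f(x)+f(y)\bigr),\qquad \beta(x,y)=x+y+(x\oplus y).
\]
Then $(A,\oplus)$ is again a vector space over $\F_2$, and $\beta$ is
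symmetric. Replacing $y$ by $f(y)$ in \eqref{eq:FYB} and applying $f$ gives
$x\oplus(x+y)=x+(x\oplus y)$. Thus $f\in\Omega_0(A)$ if and only if
\begin{equation}\label{eq:beta}
\beta(x,x+y)=\beta(x,y)\qquad(x,y\in A).
\end{equation}

The next construction generalizes \cite[Proposition~6]{AT}. A bar denotes the
class modulo $W$.

\begin{proposition}\label{prop:glue}
Let $W\subset A$ be a subspace, let $\tau\in\Omega_0(W)$, and let
$\theta:A/W\to W$ be any map with $\theta(0)=0$. Then
\[
f_{W,\tau,\theta}(x)=\begin{cases}\tau(x)&(x\in W),\\
x+\theta(\bar x)&(x\notin W)\end{cases}
\]
belongs to $\Omega_0(A)$.
\end{proposition}

\begin{proof}
The map squares to the identity and fixes $0$. If $x,y\in W$, then
\eqref{eq:beta} holds because it holds for $\tau$. If exactly one of $x,y,x+y$
lies in $W$, call it $u$. Direct substitution gives
\begin{equation}\label{eq:gluebeta}
\beta(x,y)=u+\tau(u).
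\end{equation}
If none lies in $W$, then
$\beta(x,y)=\theta(\bar x)+\theta(\bar y)+\theta(\bar x+\bar y)$. In the last
two cases $\beta(x,y)$ depends only on the set $\{x,y,x+y\}$, which gives
\eqref{eq:beta}.
\end{proof}

\subsection{Structure of the solutions}

For $f\in\Omega_0(A)$ put $\t_a(x)=x+a$ and $\sigma_x=\t_xf\t_x$. Thus
$\sigma_x(y)=x+f(x+y)$, $\sigma_x^2=\id$ and $\sigma_x(x)=x$. Equation
\eqref{eq:FYB} says that $f\t_sf$ commutes with $\t_{f(s)}$ for all $s$. Taking
$s=x+y$, we get
\begin{equation}\label{eq:sigma}
\sigma_x\sigma_y=\sigma_u\sigma_v,\qquad \sigma_u(v)=x,
\qquad\text{where } u=\sigma_x(y),\ v=\sigma_y(x).
\end{equation}
Let $P(f)$ be the group generated by $f$ and all translations, and let
\[
C(f)=\{z\in A\mid f(x+z)=f(x)+z\ \text{for all }x\}.
\]
This is a subspace, and $f$ induces a solution on $A/W$ for each subspace
$W\subset C(f)$.

\begin{proposition}\label{prop:centre}
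If $A\neq0$ and $f\in\Omega_0(A)$, then $C(f)\neq0$.
\end{proposition}

\begin{proof}
Let $\delta_x\in\F_2^A$ be the indicator of $x$. Let $H$ be the subgroup of
$\F_2^A\rtimes\mathrm{Sym}(A)$ generated by the elements
$\hat x=(\delta_x,\sigma_x)$. They satisfy $\hat x^2=1$, and
$\hat x\hat y=\hat u\hat v$ in the notation of \eqref{eq:sigma}.

The first component of $\hat x_1\cdots\hat x_k$ is $\sum_i\delta_{a_i}$, where
$a_i=\sigma_{x_1}\cdots\sigma_{x_{i-1}}(x_i)$. Applying the second relation at
positions $i,i+1$ exchanges $a_i$ and $a_{i+1}$ and keeps the other $a_j$.
Moreover $a_i=a_{i+1}$ implies $x_i=x_{i+1}$. Hence a word with zero first
component reduces to the empty word, and the first component is injective on
$H$. It is also surjective, since the $a_i$ can be prescribed. So $|H|=2^q$.

It follows that $\langle\sigma_x\mid x\in A\rangle$ is a $2$-group. The
translations normalize it, so $P(f)$ is a $2$-group. A non-trivial central
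element of $P(f)$ commutes with all translations, so it is some $\t_z$ with
$z\ne0$. It also commutes with $f$, so $z\in C(f)$.
\end{proof}

For $g\in\Omega_0(B)$ and $\phi:B\to\F_2$ with $\phi(0)=0$, define $g_\phi$ on
$B\times\F_2$ by
\[
g_\phi(x,v)=\bigl(g(x),\ v+\phi(x)\bigr).
\]
When $g_\phi$ is a solution, we call it an \emph{extension} of $g$. By
Proposition~\ref{prop:centre}, each $f\in\Omega_0(A)$ is, in a suitable basis,
the top of a \emph{tower} $g_0,g_1,\dots,g_n=f$. Here
$g_i\in\Omega_0(\F_2^i)$, and $g_{i+1}$ is an extension of $g_i$.

\begin{definition}
Let $g\in\Omega_0(B)$, and form $\oplus$ and $\beta$ from $g$. Let $Z(g)$ be
the vector space of all $\phi:B\to\F_2$ such that
\begin{equation}\label{eq:Z}
\phi(g(x))=\phi(x),\qquad
\phi(x)+\phi(y)=\phi(x+\beta)+\phi(y+\beta),\quad\beta=\beta(x,y),
\end{equation}
for all $x,y$. Put $d(g)=\dim Z(g)$ and
$\partial\phi(x,y)=\phi(x)+\phi(y)+\phi(x\oplus y)$.
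\end{definition}

\begin{lemma}\label{lem:ext}
For $\phi(0)=0$, the map $g_\phi$ is a solution if and only if $\phi\in Z(g)$.
\end{lemma}

\begin{proof}
We have $g_\phi^2=\id$ exactly when $\phi g=\phi$. In that case the function
$\beta$ of $g_\phi$ is
\begin{equation}\label{eq:extbeta}
\bigl((x,v),(y,w)\bigr)\mapsto\bigl(\beta(x,y),\ \partial\phi(x,y)\bigr).
\end{equation}
So \eqref{eq:beta} for $g_\phi$ reads
$\partial\phi(x,x+y)=\partial\phi(x,y)$. Put $\beta=\beta(x,y)=\beta(y,x+y)$.
Since $x\oplus(x+y)=y+\beta$ and $x\oplus y=x+y+\beta$, this is the second
condition of \eqref{eq:Z} for the pair $(y,x+y)$.
\end{proof}

Let $P_0=P_0(g)$ be the stabilizer of $0$ in $P(g)$, and put
$\gamma_x(y)=y+\beta(x,y)$. By Schreier's lemma, $P_0$ is generated by the maps
$\t_{g(x)}g\t_x=\gamma_{g(x)}g$. Hence it is generated by $g$ and the
$\gamma_x$. In particular, every function constant on the $P_0$-orbits belongs
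to $Z(g)$.

\begin{lemma}\label{lem:two}
Let $g_\phi$ be an extension of $g$. A function
$\psi(x,v)=\alpha(x)+\epsilon(x)v$ belongs to $Z(g_\phi)$ if and only if
$\epsilon$ is constant on the $P_0(g)$-orbits and, for all $x,y$,
\begin{align}
\alpha(g(x))+\alpha(x)&=\epsilon(x)\phi(x),\label{eq:a}\\
\alpha(x)+\alpha(y)+\alpha(\gamma_y(x))+\alpha(\gamma_x(y))
&=\bigl(\epsilon(x)+\epsilon(y)\bigr)\,\partial\phi(x,y).\label{eq:b}
\end{align}
If $E(\phi)$ denotes the space of all $\epsilon$ that occur in this way, then
\begin{equation}\label{eq:dim}
d(g_\phi)=d(g)+\dim E(\phi)\le 2d(g).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $\psi$ and \eqref{eq:extbeta} into \eqref{eq:Z}. The coefficients of
$v$ and $w$ give $\epsilon g=\epsilon$ and $\epsilon\gamma_x=\epsilon$ for all
$x$. The remaining terms give \eqref{eq:a} and \eqref{eq:b}. The linear map
$\psi\mapsto\epsilon$ has kernel $Z(g)$ and image $E(\phi)\subset Z(g)$, which
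proves \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:id}
Let $g=\id$ on $B$, let $\phi(0)=0$, and put
$\Inv(\phi)=\{y\mid\phi\t_y=\phi\}$. Then $E(\phi)$ consists of the functions
supported in $\Inv(\phi)$. Hence $d(\id_\phi)=M+|\Inv(\phi)|$.
\end{lemma}

\begin{proof}
Here $\beta=0$, the group $P_0$ is trivial, and $d(g)=M$. The left sides of
\eqref{eq:a} and \eqref{eq:b} vanish. If $\epsilon$ is supported in
$\Inv(\phi)$, the right sides vanish too.

Conversely, let $\epsilon\in E(\phi)$ have support $S$, and let $y\in S$. By
\eqref{eq:a}, $\phi$ vanishes on $S$. If $x\notin S$ or $x+y\notin S$, then
\eqref{eq:b} for the pair $(x,y)$ or $(x+y,y)$ gives $\phi(x+y)=\phi(x)$. If
both lie in $S$, both values are $0$. Thus $y\in\Inv(\phi)$.
\end{proof}

\begin{corollary}\label{cor:34}
If $g\in\Omega_0(B)$ and $g\neq\id$, then $d(g)\le 3M/4$.
\end{corollary}

\begin{proof}
In a tower for $g$, the first term other than the identity is some $\id_\phi$
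with $\phi\ne0$. Then $\Inv(\phi)$ is a proper subspace, so the bound holds for
that term. By \eqref{eq:dim} it persists up the tower.
\end{proof}

We next introduce the solution that will turn out to be extremal.

\begin{definition}
Let $e_1,\dots,e_n$ be a basis of $A$, and put $e_0=0$,
$A_j=\langle e_1,\dots,e_j\rangle$ and $S_j=A_j\setminus A_{j-1}$. Define
\[
F_n(0)=0,\qquad F_n(x)=x+e_{j-1}\quad(x\in S_j).
\]
\end{definition}

Thus $F_n$ flips the binary digit just below the leading digit. It is obtained
from $F_{n-1}$ by Proposition~\ref{prop:glue} with $W=A_{n-1}$, so it is a
solution.

\begin{proposition}\label{prop:F}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] After a linear change $(x,v)\mapsto(x,v+\lambda(x))$, every
extension of $F_n$ is either $F_n\times\id$ or $F_{n+1}$. Also $d(F_n)=n+1$.
\item[(ii)] An element of $\GL(A)$ commutes with $F_n$ if and only if it fixes
$A_{n-1}$ pointwise. These elements form a group of order $q/2$ that acts
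simply transitively on $S_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\phi\in Z(F_n)$, $x\in S_h$ and $2\le j\le h$. We claim that
$\phi(x+e_{j-1})=\phi(x)$. For $j=h$ this is $\phi F_n=\phi$. For $j<h$,
formula \eqref{eq:gluebeta} on $A_h$ gives $\beta(e_j,x)=e_{j-1}$. Hence, by
\eqref{eq:Z},
\[
\phi(x)+\phi(x+e_{j-1})=\phi(e_j)+\phi(F_n(e_j))=0 .
\]
So $\phi$ is constant on each $S_h$.

The stated change of coordinates replaces $\phi$ by
$\phi+\lambda F_n+\lambda$. If $\lambda$ is the $j$-th coordinate function and
$j<n$, then $\lambda F_n+\lambda$ is the indicator of $S_{j+1}$. Thus, when
$\phi(0)=0$, we can reduce $\phi$ to $0$ or to the indicator of $S_1$. The
first gives $F_n\times\id$. The second gives $F_{n+1}$ in the basis
$(0,1),(e_1,0),\dots,(e_n,0)$. Both are solutions, so $Z(F_n)$ consists of all
functions constant on each $S_h$, and $d(F_n)=n+1$.

(ii) The non-zero values of $F_n(x)+x$ are $e_1,\dots,e_{n-1}$, and $e_j$ is
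taken exactly $2^j$ times. A linear bijection commuting with $F_n$ preserves
these multiplicities, so it fixes each of these vectors. Conversely, a linear
bijection fixing them preserves every $S_j$ and commutes with $F_n$. It is
determined by the image of $e_n$, which can be any element of $S_n$.
\end{proof}

\subsection{The number of solutions}

Call $f_{W,\tau,\theta}$ \emph{standard} if $\dim W$ is $1$ or $2$. For
$\dim W=1$ we have $\tau=\id$. For $\dim W=2$ there are four choices of $\tau$:
the identity and the three transpositions fixing $0$, all of which are linear.

\begin{theorem}\label{thm:count}
As $q=2^n\to\infty$,
\[
|\Omega(\F_q)|=\binom{q+1}{3}\,2^{q/2}+2^{(3/8+o(1))q}.
\]
The number of non-standard solutions in $\Omega_0(\F_q)$ is
$2^{(3/8+o(1))q}$.
\end{theorem}

We prepare the proof in three steps. For $g\in\Omega_0(B)$ let
$\rho(y)=|P_0y|$ and $Y_K=Y_K(g)=\{y\mid\rho(y)\le K\}$. The first step shows
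that an element of $Z(g)$ is nearly determined by its values on short orbits.

\begin{lemma}\label{lem:short}
Let $g\in\Omega_0(B)$.
\begin{enumerate}
\item[(i)] $\rho(x\oplus y)\le\rho(x)\rho(y)$ for all $x,y$.
\item[(ii)] For $K=2^k$, the elements of $Z(g)$ that vanish on $Y_K$ form a
space of dimension at most $(k+1)M/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $g\t_{g(x)}g$ of $P(g)$ sends $(0,y)$ to $(x,x\oplus y)$. So
the orbit of $x\oplus y$ under the stabilizer $P_x$ of $x$ has length
$\rho(y)$. Since $P_0\cap P_x$ has index $\rho(x)$ in $P_0$, the claim follows.

(ii) We use induction on $k$. The cases $k=0$ and $M=1$ are trivial. Otherwise
write $g$ as an extension of a solution $h$ on $M/2$ points. Each element of
$P_0(g)$ induces an element of $P_0(h)$, so
$Y_{K/2}(h)\times\F_2\subset Y_K(g)$.

Suppose that $\alpha+\epsilon v\in Z(g)$ vanishes on $Y_K(g)$. Then $\alpha$
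and $\epsilon$ vanish on $Y_{K/2}(h)$. By Lemma~\ref{lem:two}, $\epsilon$ is
constant on $P_0(h)$-orbits, and at most $M/K$ of these have length greater
than $K/2$. So $\epsilon$ lies in a space of dimension at most $M/K$. If
$\epsilon=0$, then $\alpha\in Z(h)$, and by induction $\alpha$ lies in a space
of dimension at most $kM/K$.
\end{proof}

The second step is the central estimate.

\begin{proposition}\label{prop:key}
For each $\eta>0$ there is $M_0$ with the following property. If $M\ge M_0$ and
$g\in\Omega_0(B)$, then at most $2^{\eta M}$ extensions $g_\phi$ satisfy
$\dim E(\phi)>\eta M$.
\end{proposition}

\begin{proof}
Choose first $K=2^k$ and then $r=2^s$ so that
\[
\frac{k+1}{K}\le\frac\eta3,\qquad \frac{2+s+sK^2}{r}\le\frac\eta3 .
\]
Fix $g$, and let $\dim E(\phi)>\eta M$. We shall describe $\phi$ on $Y_K$ with
few bits.

\emph{Choice of data.} Since $E(\phi)\subset Z(g)$, Lemma~\ref{lem:short}(ii)
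shows that the restriction of $E(\phi)$ to $Y_K$ has dimension at least
$2\eta M/3$. For large $M$ this is at least $2^r$. Hence there is a set
$I\subset Y_K$ with $|I|\ge2^r$ on which elements of $E(\phi)$ take arbitrary
prescribed values. Because of its size, $I$ contains a set $J$ of $r$ elements
that are linearly independent in $(B,\oplus)$.

Choose a linear map $\lambda:(B,\oplus)\to\F_2^s$ that sends $J$ bijectively
onto $\F_2^s$. Its kernel $H$ has $M/r$ elements. Choose
$\epsilon_1,\dots,\epsilon_s\in E(\phi)$ so that
$\chi=(\epsilon_1,\dots,\epsilon_s)$ agrees with $\lambda$ on $J$. Let
$\alpha_1,\dots,\alpha_s$ be corresponding functions in Lemma~\ref{lem:two}.
Put $D=J\cup(H\cap Y_{K^2})$, and record the following.
\begin{enumerate}
\item The set $J$ and the map $\lambda$. There are at most $M^{r+s}$
possibilities.
\item The values of $\phi$ and all $\epsilon_j$ on $D$, and of all $\alpha_j$
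on the $P_0$-orbits that meet $D$. This takes at most $(1+s+sK^2)(r+M/r)$ bits.
\item For each $x\in H\cap Y_{K^2}$, the value $\phi(x\oplus y)$, where $y$ is
the unique element of $J$ with $\chi(y)=\chi(x)$. This takes at most $M/r$
bits.
\end{enumerate}

\emph{Recovery of $\phi$ on $Y_K$.} Let $u\in Y_K$. Take $y\in J$ with
$\lambda(y)=\lambda(u)$, and put $x=u\oplus y$. By Lemma~\ref{lem:short}(i),
$x\in H\cap Y_{K^2}$. If $\chi(x)=\chi(y)$, then $\phi(u)$ was recorded in
item~3. Otherwise $\epsilon_j(x)\ne\epsilon_j(y)$ for some $j$, and
\eqref{eq:b} gives
\[
\phi(u)=\phi(x)+\phi(y)+\alpha_j(x)+\alpha_j(y)
+\alpha_j(\gamma_y(x))+\alpha_j(\gamma_x(y)).
\]
Every term on the right was recorded in item~2.

\emph{Counting.} By Lemma~\ref{lem:short}(ii), at most $2^{\eta M/3}$ elements
of $Z(g)$ share a given restriction to $Y_K$. So the binary logarithm of the
number of $\phi$ is at most
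\[
(r+s)\log_2M+r(1+s+sK^2)+\tfrac23\eta M .
\]
This is at most $\eta M$ once $M$ is large in terms of $\eta$.
\end{proof}

The third step iterates this estimate. Let $\mathcal N_j(g)$ be the number of
solutions on $B\times\F_2^j$ obtained from $g$ by $j$ successive extensions.

\begin{lemma}\label{lem:tower}
For $M\ge M_0(\eta)$, $g\in\Omega_0(B)$ and $j\ge1$,
\[
\log_2\mathcal N_j(g)\le 2^{j-1}d(g)+(j-1)(\eta\,2^jM+1).
\]
\end{lemma}

\begin{proof}
For $j=1$ this follows from Lemma~\ref{lem:ext}. For $j\ge2$, write
$\mathcal N_j(g)=\sum_\phi\mathcal N_{j-1}(g_\phi)$, apply induction, and put
$d=d(g)$. At most $2^{\eta M}$ terms have $\dim E(\phi)>\eta M$, and these
satisfy $d(g_\phi)\le2d$. The other terms number at most $2^d$ and satisfy
$d(g_\phi)\le d+\eta M$. Both exponents
\[
\eta M+2^{j-2}\cdot2d\qquad\text{and}\qquad d+2^{j-2}(d+\eta M)
\]
are at most $2^{j-1}d+\eta2^jM$. Adding the two contributions costs at most one
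more bit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
\emph{Standard solutions.} The number of triples $(W,\tau,\theta)$ with
$\dim W\in\{1,2\}$ is
\begin{equation}\label{eq:triples}
(q-1)\,2^{q/2-1}+\frac{(q-1)(q-2)}6\cdot4\cdot4^{q/4-1}
=\frac{q^2-1}{6}\,2^{q/2}.
\end{equation}
For all but $O(q^22^{q/4})$ of them, the values of $\theta$ span $W$. In that
case $W$ is the span of the vectors $f(x)+x$, so different triples of this kind
give different solutions. Thus there are
$\frac16(q^2-1)2^{q/2}+O(q^22^{q/4})$ standard solutions.

\emph{Lower bound for the others.} Fix $W$ of dimension $3$ and take
$\tau=\id$. At least $8^{q/8-1}-7\cdot4^{q/8-1}$ maps $\theta$ have values
spanning $W$. They give distinct non-standard solutions.

\emph{Upper bound for the others.} There are at most $2^{n^2}$ bases of $A$, so
it suffices to count towers $g_0,\dots,g_n$ with non-standard top. Fix
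$\ell\ge3$ and $\eta>0$. Take $n$ so large that $q/2^\ell\ge M_0(\eta)$, and
put $\mathcal E=\ell(\eta q+1)$. Let $j$ be least with $g_{n-j}=\id$. If
$j\le1$, then $g_n$ is standard. There remain three cases.
\begin{description}
\item[Case $j>\ell$.] There are at most $2^{q/2^\ell}$ possibilities for
$g_{n-\ell}$, since its tower consists of functions on
$1,2,\dots,q/2^{\ell+1}$ points. By Corollary~\ref{cor:34} and
Lemma~\ref{lem:tower}, each has at most $2^{3q/8+\mathcal E}$ continuations.

\item[Case $3\le j\le\ell$.] Put $M=q/2^j$. Then $g_{n-j+1}=\id_\phi$ with
$\phi\neq0$, and $m=|\Inv(\phi)|$ satisfies $1\le m\le M/2$. At most
$2^{n^2+M/m}$ functions $\phi$ have a given value of $m$. By
Lemmas~\ref{lem:id} and \ref{lem:tower}, the binary logarithm of the number of
towers with given $j$ and $m$ is at most
\begin{equation}\label{eq:convex}
n^2+\mathcal E+\frac q4+\Bigl(\frac Mm+2^{j-2}m\Bigr).
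\end{equation}
The bracket is convex in $m$. It is at most $q/8+2^\ell$ at $m=1$, and it
equals $q/8+2$ at $m=M/2$.

\item[Case $j=2$.] The bound \eqref{eq:convex} still holds, now with $M=q/4$.
For $2\le m\le M/2$ the bracket is at most $q/8+2$. If $m=1$, then
Lemma~\ref{lem:id} gives
\[
g_n(x,v,w)=\bigl(x,\ v+\phi(x),\ w+\alpha(x)+\epsilon(x)v\bigr),
\]
where $\phi(0)=\alpha(0)=0$ and $\epsilon$ is supported in $\{0\}$. This
solution is standard, with $W=\{x=0\}$, $\theta=(\phi,\alpha)$ and
$\tau(v,w)=(v,w+\epsilon(0)v)$.
\end{description}
There are at most $\ell n$ pairs $(j,m)$. Hence the number of non-standard
solutions is at most $2^{(3/8+2^{-\ell}+\ell\eta+o(1))q}$. Letting first
$\eta\to0$ and then $\ell\to\infty$ gives the exponent $3/8$. Finally,
$|\Omega(A)|=q\,|\Omega_0(A)|$.
\end{proof}

\begin{remark}
The spaces $Z(g)$ also reproduce by hand the counts found by computer in
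\cite{AT}. Apply Lemma~\ref{lem:ext} to each coordinate of a $k$-dimensional
subspace of $C(f)$. M\"obius inversion over subspaces and
Proposition~\ref{prop:centre} then give
\[
|\Omega_0(\F_2^n)|=\sum_{k=1}^n(-1)^{k-1}2^{\binom k2}{\binom nk}_{\!2}
\sum_{g\in\Omega_0(\F_2^{n-k})}2^{k(d(g)-1)} ,
\]
where ${\binom nk}_2$ is the Gaussian binomial coefficient. On $\F_2^2$ the
values of $d$ are $4,3,3,3$, so $|\Omega_0(\F_2^3)|=140-56+8=92$. On $\F_2^3$,
Lemma~\ref{lem:id} and Proposition~\ref{prop:F} give the values $8,6,5,4$ with
multiplicities $1,21,28,42$. So $|\Omega_0(\F_2^4)|=23760-7840+960-64=16816$.
Multiplication by $q$ gives $736$ and $269056$.
\end{remark}

\section{The cellular automata and their periods}

\subsection{Time evolution}

A state is a vector $(b,x_1,\dots,x_N)\in A^{N+1}$, where $N\ge1$. As in
\cite{AT}, it evolves by
\[
y_0(t)=b(t),\qquad
\bigl(x_i(t+1),y_i(t)\bigr)=R\bigl(x_i(t),y_{i-1}(t)\bigr),\qquad
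b(t+1)=y_N(t).
\]
For the rule $(f,c)$ we have $R(x,y)=(y+f(x+y+c),\,x+f(x+y+c))$. Since
$R^2=\id$, one time step is a permutation $T_{f,c}$ of the states. Its order is
the \emph{period} $\per(f,c)$. We shall see that it is a power of $2$, so it is
also the length of the longest orbit. Conjugate rules, namely $(f,c)$ and
$(\Lambda f\Lambda^{-1},\Lambda c)$ with $\Lambda\in\GL(A)$, have the same
period.

\begin{lemma}\label{lem:double}
Let $W\subset C(f)$ be a subspace, and let $\bar p$ be the period of the
induced rule on $A/W$. Then $\per(f,c)$ is $\bar p$ or $2\bar p$.
\end{lemma}

\begin{proof}
Adding $w\in W$ to one argument of $R$ adds $w$ to the same component of its
value. Hence $T_{f,c}$ commutes with the translations by $W^{N+1}$. The map
$T_{f,c}^{\bar p}$ preserves each coset of $W^{N+1}$, so it acts on each coset
as a translation. Its square is therefore the identity. Clearly $\bar p$
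divides $\per(f,c)$.
\end{proof}

The constant $c$ can be moved to the boundary by the staggered change of
variables used in \cite[Proposition~16]{AT}. Let $U_\kappa$ be $T_{f,0}$
followed by $b\mapsto b+\kappa$.

\begin{lemma}\label{lem:gauge}
The map $T_{f,c}^2$ is conjugate to $U_\kappa^2$, where $\kappa=0$ for odd $N$
and $\kappa=c$ for even $N$.
\end{lemma}

\begin{proof}
Add $(i+t)c$ to $x_i(t)$ and to $y_i(t)$. The new variables obey the local rule
$(f,0)$ and the boundary condition $y_0(t+1)=y_N(t)+(N+1)c$. The change of
variables is the same at all even times.
\end{proof}

The next lemma is our tool for bounding periods from below.

\begin{lemma}\label{lem:lax}
For an orbit of $U_\kappa$, put
\[
L_t=\t_\kappa\,\sigma_{x_N(t)}\cdots\sigma_{x_1(t)}\,\sigma_{b(t)} .
\]
If $b(0)$ and $x_1(1)$ lie in the same cycle of $L_0$, then the length of this
cycle divides the length of the orbit.
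\end{lemma}

\begin{proof}
The local rule is $x_i(t+1)=\sigma_{y_{i-1}(t)}(x_i(t))$ and
$y_i(t)=\sigma_{x_i(t)}(y_{i-1}(t))$. Hence $L_t(b(t))=b(t+1)$. By
\eqref{eq:sigma},
$\sigma_{x_i(t)}\sigma_{y_{i-1}(t)}=\sigma_{y_i(t)}\sigma_{x_i(t+1)}$. Using
this for $i=1,\dots,N$, together with
$\t_\kappa\sigma_y=\sigma_{y+\kappa}\t_\kappa$, we get
$L_t=\sigma_{b(t+1)}L_{t+1}\sigma_{b(t+1)}$.

Put $G_0=\id$ and $G_t=\sigma_{b(1)}\cdots\sigma_{b(t)}$. Induction on $t$
gives
\[
L_t=G_t^{-1}L_0G_t,\qquad G_t(b(t))=L_0^t(b(0)),\qquad G_t(x_1(t+1))=x_1(1).
\]
Suppose that the state returns at time $t$. Then $G_t$ commutes with $L_0$ and
fixes $x_1(1)$. So it fixes every point of the $L_0$-cycle of $x_1(1)$,
including $b(0)$. Therefore $L_0^t(b(0))=b(0)$.
\end{proof}

\subsection{The largest period}

\begin{theorem}\label{thm:max}
Let $q=2^n$.
\begin{enumerate}
\item[(i)] Let $N\ge2$ be even and $n\ge1$. Then $\per(f,c)$ divides $q$, with
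equality if and only if $(f,c)$ is conjugate to $(F_n,e_n)$. There are exactly
$|\GL_n(\F_2)|$ such rules, and every orbit of each of them has length $q$.
\item[(ii)] Let $N\ge3$ be odd and $n\ge3$. Then $\per(f,c)$ divides $q/2$,
with equality if and only if $f$ is conjugate to $F_n$. There are exactly
$2|\GL_n(\F_2)|$ such rules.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Lemma~\ref{lem:double}, applied along a tower, gives
$\per(f,c)\mid q$. The term $g_1$ of a tower is the identity, and the rule
$(\id,0)$ has period $1$. Hence $\per(f,0)\mid q/2$. For odd $N$ and $q\ge8$,
Lemma~\ref{lem:gauge} now shows that $\per(f,c)\mid q/2$, with equality if and
only if $\per(f,0)=q/2$.

\emph{Necessity.} We show by induction on $n\ge1$ that each of the conditions
$\per(f,c)=q$ and $\per(f,0)=q/2$ forces $f$ to be conjugate to $F_n$. For
$n=1$ we have $f=\id=F_1$.

Let $n\ge2$, and take $0\ne z\in C(f)$. By Lemma~\ref{lem:double} and the upper
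bounds, the rule on $A/\langle z\rangle$ satisfies the same condition with
$q/2$ in place of $q$. So the period doubles on passing from
$A/\langle z\rangle$ to $A$. By induction and Proposition~\ref{prop:F}(i), $f$
is conjugate to $F_{n-1}\times\id$ or to $F_n$.

In the first case the automaton is the product of the quotient automaton and an
automaton on $\F_2$. The latter has period at most $2$, and period $1$ if
$c=0$. Under the first condition the quotient has period $q/2\ge2$. So under
either condition the period does not double, a contradiction.

Thus we may take $f=F_n$. If $c\in A_{n-1}$, the rule induced on $A/A_{n-1}$ is
$(\id,0)$. Lemma~\ref{lem:double}, applied along $A/A_{n-1},\dots,A/A_1,A$,
then gives $\per(f,c)\mid q/2$. Hence $\per(f,c)=q$ forces $c\in S_n$. By
Proposition~\ref{prop:F}(ii), $(f,c)$ is then conjugate to $(F_n,e_n)$.

\emph{A criterion for long cycles.} Let $\xi_1,\dots,\xi_n$ be the coordinates
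in the basis $e_1,\dots,e_n$. Consider the group of permutations of the form
$\xi_j\mapsto\xi_j+h_j(\xi_{j+1},\dots,\xi_n)$. Let $s_j\in\F_2$ be the sum of
$h_j$ over $\F_2^{n-j}$. Each $s_j$ is a homomorphism on this group.

If all $s_j$ equal $1$, the permutation is a $q$-cycle. Indeed, suppose that it
is transitive on the coordinates $(\xi_{j+1},\dots,\xi_n)$. Then its
$2^{n-j}$-th power fixes them and adds $s_j=1$ to $\xi_j$. So it is transitive
on $(\xi_j,\dots,\xi_n)$, and we conclude by downward induction on $j$.

For $F_n$, and hence for its conjugates $\sigma_x$, we have
$(s_1,\dots,s_n)=(1,\dots,1,0)$. For $\t_{e_n}$ we have $(0,\dots,0,1)$.

\emph{Sufficiency in (i).} Take $f=F_n$ and $\kappa=c=e_n$. For any state,
$L_0$ is the product of $\t_{e_n}$ and an odd number of maps $\sigma_x$. It is
therefore a $q$-cycle. By Lemma~\ref{lem:lax}, every orbit of $U_\kappa$ has
length divisible by $q$. Every orbit of $T_{f,c}$ has even length, because the
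last coordinate of $x_1$ changes at each step. By Lemma~\ref{lem:gauge} and the
upper bound, every orbit of $T_{f,c}$ has length exactly $q$.

\emph{Sufficiency in (ii).} Take $f=F_n$, $\kappa=0$, $x_N(0)=e_n$, and all
other entries of the initial state equal to $0$. Then $L_0=\sigma_{e_n}F_n$. It
acts on $A_{n-1}$ as $\t_{e_{n-1}}F_{n-1}$, which is a $(q/2)$-cycle by the
criterion. Since $b(0)=x_1(1)=0$, Lemma~\ref{lem:lax} gives
$\per(F_n,0)=q/2$.

\emph{Counting.} By Proposition~\ref{prop:F}(ii), the pair $(F_n,e_n)$ has
trivial stabilizer in $\GL(A)$, and $F_n$ has $2|\GL_n(\F_2)|/q$ conjugates. In
(ii) each of these conjugates can be combined with all $q$ values of $c$.
\end{proof}

\begin{remark}
We have $|\GL_3(\F_2)|=168$ and $|\GL_4(\F_2)|=20160$. These numbers and their
doubles $336$ and $40320$ are the last entries of the four columns of
\cite[Table~1]{AT}.
\end{remark}

\subsection{The typical period}

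\begin{definition}
A rule $(f_{W,\tau,\theta},c)$ with $\dim W=2$ is \emph{generic} if
$c\notin W$ and, for each non-zero linear map $\lambda:W\to\F_2$, the function
$\lambda\theta$ is not invariant under translation by $\bar c$.
\end{definition}

\begin{theorem}\label{thm:typical}
A proportion $1-O(1/q)$ of the rules in $\Omega(\F_q)$ are generic. Exactly one
quarter of the generic rules have $\tau=\id$. The period of a generic rule is
given by the following table.
\[
\begin{array}{c||c|c}
 & \tau=\id & \tau\ne\id\\ \hline
N\ge3\ \text{odd} & 2 & 4\\
N\ge2\ \text{even} & 4 & 8
\end{array}
\]
Thus, for a uniformly random rule, the two entries in each row occur with
probabilities $\frac14+O(1/q)$ and $\frac34+O(1/q)$, uniformly in $N$.
\end{theorem}

\begin{proof}
\emph{Proportions.} By Theorem~\ref{thm:count} and \eqref{eq:triples}, there
are $(1+O(1/q))|\Omega(\F_q)|$ quadruples $(W,\tau,\theta,c)$ with $\dim W=2$.
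A proportion at most $4/q+3\cdot2^{-q/8}$ of them fail the conditions in the
definition. For the others the values of $\theta$ span $W$, so they give
distinct rules. The conditions do not involve $\tau$, which takes four values.

\emph{Upper bounds.} On $A/W$ the map $f$ induces the identity. The period
there is at most $2$, and it is $1$ when $c$ is replaced by $0$. If $\tau=\id$,
then $W\subset C(f)$, and we apply Lemma~\ref{lem:double} once. If
$\tau\ne\id$, write
\[
\tau(w)=w+\lambda(w)z,\qquad \ker\lambda=\{0,z\}.
\]
Then $z\in C(f)$, and the solution induced on $A/\langle z\rangle$ commutes
with the translations by $W/\langle z\rangle$. So we apply
Lemma~\ref{lem:double} twice. Using Lemma~\ref{lem:gauge} for odd $N$, we find
that the period divides the entry in the table.

\emph{Lower bounds.} Since $c\ne0$, the first cell changes for some state, so
the period is not $1$. This settles the case of odd $N$ and $\tau=\id$. By
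Lemma~\ref{lem:gauge}, we may study $U_\kappa$ in the other cases.

Each application of $R$ now adds $\Delta(x+y)$ to both $x$ and $y$, where
$\Delta(s)=s+f(s)\in W$. Start from a state with $\bar x_2(0)=u$ and all other
entries equal to $0$. Modulo $W$ the cells are constant, and
$\bar y_i(t)=t\bar\kappa$.

Let $N$ be even and $\tau=\id$. Then
$x_2(2)+x_2(0)=\theta(u)+\theta(u+\bar c)$, which is non-zero for some $u$.
Hence $U_\kappa^2\ne\id$, and the period is $4$.

Now let $\tau\neq\id$. Then $\lambda\Delta(s)=\lambda\theta(\bar s)$ for all
$s$, and $\Delta(s)=\lambda(s)z$ for $s\in W$. The sum $s(t)=x_1(t)+b(t)$
satisfies $s(0)=0$ and
\[
s(t+1)=s(t)+\kappa+\sum_{i=2}^N\Delta\bigl(x_i(t)+y_{i-1}(t)\bigr),
\qquad x_1(t+1)=x_1(t)+\Delta(s(t)).
\]
If $N$ is odd, then $s(1)\in W$ and $\lambda(s(1))=\lambda\theta(u)$. So
$x_1(2)=\lambda\theta(u)\,z$, which is non-zero for some $u$. The period is
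$4$.

If $N$ is even, then $s(2)\in W$ and
\[
\lambda(s(2))=\lambda\theta(u)+\lambda\theta(u+\bar c)
+(N-2)\lambda\theta(\bar c).
\]
The last term vanishes, so $\lambda(s(2))=1$ for some $u$. For this $u$,
\[
x_1(4)=\theta(\bar c)+\lambda(s(2))z+\theta(\bar c)=z\neq x_1(0).
\]
Hence $U_\kappa^4\ne\id$, and the period is $8$.
\end{proof}

\subsection{Fields of odd characteristic}

Now let $q$ be a power of an odd prime $p$. We use the local rule \eqref{eq:R}
and the same time evolution. By \cite[Proposition~1]{AT}, the YBE is equivalent
to the pair of equations
\begin{align}
f(x-f(y))&=f(x)+f\bigl(x-f(y+f(x))\bigr),\label{eq:o1}\\
f(y+f(x))&=f(y)+f\bigl(y+f(x-f(y))\bigr).\label{eq:o2}
\end{align}

\begin{theorem}\label{thm:odd}
The bijective solutions of \eqref{eq:o1} and \eqref{eq:o2} are the maps
$f(x)=\Lambda(x+c)$, where $c\in\F_q$ and $\Lambda$ is $\F_p$-linear with
$\Lambda^2=\id$. For odd $N$ the period is $2$. For even $N\ge2$ it is $p$ if
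$\Lambda=\id$, it is $2$ if $\Lambda=-\id$, and it is $2p$ otherwise.
\end{theorem}

\begin{proof}
Put $w=f(x)$, $a=y+w$ and $y'=y+f(x-f(y))$. Equation \eqref{eq:o2} gives
$f(a)-f(a-w)=f(y')$. Equation \eqref{eq:o1} gives $a+f(x-f(a))=y'$. Hence
\eqref{eq:o2}, with $a$ in place of $y$, gives $f(a+w)-f(a)=f(y')$. As $f$ is
surjective,
\[
f(a+w)+f(a-w)=2f(a)\qquad\text{for all }a,w.
\]
Let $\Lambda=f-f(0)$. Taking $w=a$ gives $\Lambda(2a)=2\Lambda(a)$. Since $p$
is odd, the identity then says that $\Lambda$ is additive. Thus
$f(x)=\Lambda(x+c)$ for some $c$. For such a map, each of \eqref{eq:o1} and
\eqref{eq:o2} reduces to $\Lambda^3=\Lambda$, that is, to $\Lambda^2=\id$.

The automaton is the product of those on the two eigenspaces of $\Lambda$. On
the eigenspace for $+1$, replace $y$ by $y+c/2$. The local rule becomes
$(x,y)\mapsto(x+2y,-y)$, so one time step is
\[
x_i\mapsto x_i+2(-1)^{i-1}b,\qquad b\mapsto(-1)^Nb .
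\]
On a non-zero space this has order $2$ for odd $N$ and $p$ for even $N$. On the
eigenspace for $-1$, replace $x$ by $x+c/2$. The local rule becomes
$(x,y)\mapsto(-x,y+2x)$. One time step is $x_i\mapsto-x_i$,
$b\mapsto b+2\sum_ix_i$, which has order $2$ on a non-zero space.
\end{proof}

\section{Concluding Remarks}

In characteristic two there are about $q^32^{q/2}/6$ bijective rules, and almost
all of them have period at most $8$. The period $q$ occurs for every $q=2^n$,
but only for one rule up to a linear change of variables. In odd characteristic
all bijective rules are affine, and the period divides $2p$ however large the
field is.

Some questions remain open. We have not counted the rules with a prescribed
period between the typical and the extremal values. In the data of \cite{AT}
for $q\le16$, the period depends only on the parity of $N$ once $N\ge2$.
Theorems~\ref{thm:max} and \ref{thm:typical} confirm this for the conjugates of
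$(F_n,e_n)$ and for all generic rules, but we do not know whether it holds for
every rule. Finally, our arguments use bijectivity throughout and say nothing
about the non-bijective solutions of \eqref{eq:FYB}.

\end{document}
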